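\documentclass{amsart}

\usepackage{amssymb,mathtools,mathrsfs,slashed}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\Ball}{\mathscr{B}}
\newcommand{\Dirac}{{\slashed{D}}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\CDN}{\mathsf{DN}}
\newcommand{\TDN}{\mathsf{TN}}
\newcommand{\Lspec}{\mathsf{\Lambda}^{\mathsf{spec}}}
\newcommand{\Lop}{\mathsf{\Lambda}^{\mathsf{op}}}
\newcommand{\triple}[1]{(\A_{#1},\Hilbert_{#1},\Dirac_{#1})}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\spectrum}[1]{\mathrm{Sp}(#1)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
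\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the continuity of Dirac spectra]{A Short Proof of the Continuity of Dirac Spectra for the Spectral Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latr\'emoli\`ere proved that the spectra of Dirac operators converge along any sequence of metric spectral triples which converges for the spectral propinquity. His argument passes through a convergence theorem for the functional calculus. We derive the result directly from the definition of the distance, by averaging a single scalar inequality over time. This proof also gives an explicit local Lipschitz estimate, which is optimal up to a factor of $4$. As complements, we obtain short proofs of the convergence of multiplicities and of the bounded continuous functional calculus.
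\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spectral triple, in the sense of Connes \cite{Connes89,Connes}, describes a possibly noncommutative space by means of an algebra of operators and a Dirac operator. Much of the geometry of the space is read from the eigenvalues of this operator. When a spectral triple is approximated by simpler ones, such as matrix models, one therefore wants the eigenvalues to be approximated too.

Building on Rieffel's quantum metric spaces \cite{Rieffel99}, Latr\'emoli\`ere made such approximations precise with a distance between metric spectral triples, the \emph{spectral propinquity} $\Lspec$ \cite{L18}. Convergence for this distance is known for fuzzy tori \cite{L21}, approximations of fractals \cite{LLL}, certain inductive sequences \cite{FLP}, collapsing families \cite{FL24}, and variations of a Riemannian metric \cite{FL25,L26}. These results carry spectral information because of the main theorem of \cite{L22}: the spectrum of the limit Dirac operator consists exactly of the limits of eigenvalues of the approximating ones \cite[Theorem 5.2]{L22}.

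The proof in \cite{L22} has several stages. The spectral propinquity is first reformulated, so as to remove reparametrizations of time and allow negative times. Fourier inversion and a truncation then show that $f(\Dirac_n)$ converges to $f(\Dirac_\infty)$ for Schwartz functions $f$, for a notion of convergence of operators on varying modules which is developed for this purpose. A density argument extends this to $C_0(\R)$ \cite[Theorem 4.7]{L22}. Finally, each of the two inclusions in the theorem is obtained from its own choice of bump function. We know of no other proof. The later papers \cite{FL24,FL25} quote the result, and its recent refinement to multiplicities \cite[Theorem 2.2]{L26} is deduced from \cite[Theorems 4.7 and 5.2]{L22}.

\medskip

We replace the passage through the functional calculus by one integral. If two triples are $\varepsilon$-close, then the matrix coefficients of their unitary groups can be matched, up to $2\varepsilon$, for a time $1/\varepsilon$. An eigenvalue $\lambda$ of $\Dirac_1$ provides the coefficient $(1+|\lambda|)^{-2}e^{it\lambda}$. Its mean against $e^{-it\lambda}$ over $[0,1/\varepsilon]$ is $(1+|\lambda|)^{-2}$. The same mean for the matching coefficient of $\Dirac_2$ is at most $2\varepsilon/d$ in modulus, where $d$ is the distance from $\lambda$ to the spectrum of $\Dirac_2$. Hence
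\begin{equation*}
(1+|\lambda|)^{-2}\leq 2\varepsilon+\frac{2\varepsilon}{d}.
\end{equation*}
This inequality gives both inclusions, together with a rate of convergence which we have not seen stated before.

The bound on the mean is classical: it is the case of von Neumann's mean ergodic theorem \cite{vN} in which there is a spectral gap. Two other ingredients come from \cite{L22}. One is the removal of the reparametrizations \cite[Lemmas 3.1, 3.3 and 3.4]{L22}, which we prove again in a few lines. The other is the idea of testing an eigenvector against its own lift to a tunnel. Quantitative comparisons of spectra on different Hilbert spaces are also available in the work of Post \cite{Post} and of Post and Zimmer \cite{PZ}. They rely on linear maps between the two spaces, or into a common one, which are not part of the data here.

The whole proof of the main theorem consists of Lemma (\ref{tunnel-lemma}) and Theorems (\ref{estimate-thm}) and (\ref{spectrum-thm}). The only result it takes from elsewhere is that a self-adjoint operator with compact resolvent has an orthonormal basis of eigenvectors, and that its spectrum consists of isolated eigenvalues of finite multiplicity. The last two sections are independent complements, on multiplicities and on the functional calculus.

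\bigskip

We now recall the definitions, in the form used in \cite{L22}.

\begin{convention}
Hilbert spaces are nonzero, and inner products are linear in the second variable. The spectrum of an operator $\Dirac$ is written $\spectrum{\Dirac}$. Constants $F,G\geq1$, $H\geq2$ and $K\geq0$ are fixed throughout; none of our estimates depends on them.
\end{convention}

\begin{definition}[\cite{Rieffel99,L18}]
A \emph{quantum compact metric space} $(\A,\Lip)$ is a unital C*-algebra with a densely defined seminorm $\Lip$ on its self-adjoint part, such that $\Lip(1)=0$, the unit ball of $\Lip$ is closed, the formula
\begin{equation*}
\mathsf{mk}_{\Lip}(\varphi,\psi)\coloneqq\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}
\end{equation*}
metrizes the weak* topology on the states of $\A$, and both $\Lip(\Re(ab))$ and $\Lip(\Im(ab))$ are at most $F(\Lip(a)\norm{b}+\norm{a}\Lip(b))+K\Lip(a)\Lip(b)$ for all $a,b\in\dom\Lip$.
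\end{definition}

\begin{definition}[\cite{Connes89,L18}]
A \emph{spectral triple} $(\A,\Hilbert,\Dirac)$ consists of a unital C*-algebra $\A$ acting unitally on a Hilbert space $\Hilbert$, and a self-adjoint operator $\Dirac$ on $\Hilbert$ with compact resolvent, such that the elements $a$ which preserve $\dom\Dirac$ and have $[\Dirac,a]$ bounded are dense in $\A$. It is \emph{metric} if $\Lip_{\Dirac}(a)\coloneqq\norm{[\Dirac,a]}$ makes $\A$ a quantum compact metric space.
\end{definition}

\begin{notation}
For a metric spectral triple $\triple{j}$, we put $U_j^t\coloneqq\exp(it\Dirac_j)$ and
\begin{equation*}
\CDN_j(\xi)\coloneqq\norm{\xi}+\norm{\Dirac_j\xi},\qquad
\Ball_j\coloneqq\{\xi\in\dom\Dirac_j:\CDN_j(\xi)\leq1\}.
\end{equation*}
\end{notation}

Two triples are compared by presenting both as quotients of one module.

\begin{definition}[\cite{L18}]
A \emph{metrical C*-correspondence} $(\mathscr{J},\TDN,\D,\Lip_\D,\E,\Lip_\E)$ consists of quantum compact metric spaces $(\D,\Lip_\D)$ and $(\E,\Lip_\E)$, a right Hilbert $\E$-module $\mathscr{J}$ on which $\D$ acts unitally by adjointable operators, and a densely defined norm $\TDN\geq\norm{\cdot}$ on $\mathscr{J}$. One requires that
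\begin{equation*}
\Ball\coloneqq\{\omega\in\dom\TDN:\TDN(\omega)\leq1\}
\end{equation*}
be compact in $\mathscr{J}$ and that, for all $a\in\dom\Lip_\D$ and $\omega,\omega'\in\dom\TDN$,
\begin{gather*}
\TDN(a\omega)\leq G(\norm{a}+\Lip_\D(a))\TDN(\omega),\\
\max\{\Lip_\E(\Re\inner{\omega}{\omega'}),\Lip_\E(\Im\inner{\omega}{\omega'})\}\leq H\,\TDN(\omega)\TDN(\omega').
\end{gather*}
\end{definition}

\begin{definition}[\cite{L18}]
A \emph{tunnel} $\tau$ between metric spectral triples $\triple{1}$ and $\triple{2}$ is a metrical C*-correspondence as above, together with, for $j\in\{1,2\}$, a continuous linear surjection $\Pi_j:\mathscr{J}\to\Hilbert_j$ and *-epimorphisms $\pi_j:\D\to\A_j$ and $\theta_j:\E\to\C$. These maps must intertwine the module actions and the inner products, and the quotients of $\TDN$, $\Lip_\D$ and $\Lip_\E$ by them must be $\CDN_j$, $\Lip_{\Dirac_j}$ and $0$. In particular, $\Pi_j(\dom\TDN)=\dom\Dirac_j$ and
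\begin{equation}\label{quotient-eq}
\CDN_j(\xi)=\inf\{\TDN(\omega):\omega\in\dom\TDN,\ \Pi_j\omega=\xi\}\qquad(\xi\in\dom\Dirac_j).
\end{equation}
The \emph{extent} $\chi(\tau)$ is the largest of the four Hausdorff distances, for $\mathsf{mk}_{\Lip_\D}$ or $\mathsf{mk}_{\Lip_\E}$, between the state space of $\D$ or $\E$ and its subset of states which factor through $\pi_j$ or $\theta_j$.
\end{definition}

The unitary groups are then compared along the tunnel, with a small distortion of time allowed.

\begin{definition}[\cite{L18}]
Let $\varepsilon>0$. An \emph{$\varepsilon$-iso-iso} is a pair $\varsigma=(\varsigma_1,\varsigma_2)$ of maps from $[0,\infty)$ to itself, both fixing $0$, such that, for $\{j,k\}=\{1,2\}$ and $x,y,z\in[0,1/\varepsilon]$,
\begin{equation}\label{iso-eq}
\bigl|\,|\varsigma_j(x)+\varsigma_j(y)-z|-|x+y-\varsigma_k(z)|\,\bigr|<\varepsilon.
\end{equation}
For a tunnel $\tau$, the \emph{$\varepsilon$-reach} of $(\tau,\varsigma)$ is
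\begin{equation*}
\max_{\{j,k\}=\{1,2\}}\ \sup_{\xi\in\Ball_j}\ \inf_{\eta\in\Ball_k}\ \sup_{\substack{0\leq t\leq1/\varepsilon\\ \omega\in\Ball}}
\left|\inner{\xi}{U_j^t\Pi_j\omega}-\inner{\eta}{U_k^{\varsigma_j(t)}\Pi_k\omega}\right|.
\end{equation*}
\end{definition}

\begin{definition}[{\cite[Definition 4.2]{L18}}]\label{propinquity-def}
Call $\varepsilon>0$ \emph{admissible} for two metric spectral triples if there are a tunnel $\tau$ between them and an $\varepsilon$-iso-iso $\varsigma$ such that $\chi(\tau)$ and the $\varepsilon$-reach of $(\tau,\varsigma)$ are both less than $\varepsilon$. The \emph{spectral propinquity} of the two triples is
\begin{equation*}
\Lspec(\triple{1},\triple{2})\coloneqq\inf\left(\left\{\tfrac{\sqrt2}{2}\right\}\cup\{\varepsilon>0:\varepsilon\text{ is admissible}\}\right).
\end{equation*}
\end{definition}

\begin{remark}
Admissibility is symmetric in the two triples. The variant of $\Lspec$ used in \cite{L26} allows only $\varsigma_1=\varsigma_2=\mathrm{id}$. It is at least as large as the distance above, so our results apply to it as well.
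\end{remark}

\section{Comparison of the Unitary Groups along a Tunnel}

We fix the setting for the rest of the paper.

\begin{hypothesis}\label{hyp}
The number $\varepsilon>0$ is admissible for the metric spectral triples $\triple{1}$ and $\triple{2}$. The tunnel $\tau$ and the $\varepsilon$-iso-iso $\varsigma$ are as in Definition (\ref{propinquity-def}), and $\Ball$, $\Pi_1$, $\Pi_2$ refer to $\tau$.
\end{hypothesis}

The following lemma is all we need to know about tunnels in order to compare spectra.

\begin{lemma}\label{tunnel-lemma}
Under Hypothesis (\ref{hyp}), we have $\Pi_j(\Ball)=\Ball_j$ for $j\in\{1,2\}$, and for every $\xi\in\Ball_1$ there is $\eta\in\Ball_2$ such that
\begin{equation}\label{match-eq}
\left|\inner{\xi}{U_1^t\Pi_1\omega}-\inner{\eta}{U_2^t\Pi_2\omega}\right|\leq2\varepsilon
\qquad(\omega\in\Ball,\ 0\leq t\leq1/\varepsilon).
\end{equation}
\end{lemma}

\begin{proof}
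By \eqref{quotient-eq}, the set $\Pi_j(\Ball)$ lies in $\Ball_j$ and contains $r\Ball_j$ for all $r\in(0,1)$. It is compact, so it equals $\Ball_j$.

Since the reach is less than $\varepsilon$, some $\eta\in\Ball_2$ satisfies \eqref{match-eq} with $U_2^{\varsigma_1(t)}$ in place of $U_2^t$, and $\varepsilon$ in place of $2\varepsilon$. Taking $y=z=0$ in \eqref{iso-eq} gives $|\varsigma_1(t)-t|<\varepsilon$. As $|e^{is\mu}-e^{it\mu}|\leq|s-t||\mu|$ for real $s,t,\mu$, expanding in an eigenbasis of $\Dirac_2$ gives
\begin{equation*}
\bigl\|(U_2^{\varsigma_1(t)}-U_2^t)\Pi_2\omega\bigr\|\leq\varepsilon\norm{\Dirac_2\Pi_2\omega}\leq\varepsilon.
\end{equation*}
Since $\norm{\eta}\leq1$, this proves \eqref{match-eq}.
\end{proof}

\section{Convergence of the Spectrum}

We apply Lemma (\ref{tunnel-lemma}) to an eigenvector, and average over time.

\begin{theorem}\label{estimate-thm}
If $\triple{1}$ and $\triple{2}$ are metric spectral triples, and if $\lambda\in\spectrum{\Dirac_1}$, then
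\begin{equation*}
\min\{1,\dist(\lambda,\spectrum{\Dirac_2})\}\leq4(1+|\lambda|)^2\,\Lspec(\triple{1},\triple{2}).
\end{equation*}
\end{theorem}

\begin{proof}
We may suppose that $d\coloneqq\dist(\lambda,\spectrum{\Dirac_2})>0$. We must show that $\min\{1,d\}\leq4(1+|\lambda|)^2\varepsilon$ when $\varepsilon=\sqrt2/2$, which is trivial, and when $\varepsilon$ is admissible. So assume Hypothesis (\ref{hyp}).

Let $\xi$ be an eigenvector of $\Dirac_1$ for $\lambda$, of norm $(1+|\lambda|)^{-1}$, so that $\xi\in\Ball_1$. Lemma (\ref{tunnel-lemma}) provides $\eta\in\Ball_2$ satisfying \eqref{match-eq}, and $\omega\in\Ball$ with $\Pi_1\omega=\xi$. Multiplying the difference in \eqref{match-eq} by $e^{-it\lambda}$, we get
\begin{equation}\label{scalar-eq}
\left|(1+|\lambda|)^{-2}-\inner{\eta}{e^{-it\lambda}U_2^t\,\Pi_2\omega}\right|\leq2\varepsilon\qquad(0\leq t\leq1/\varepsilon).
\end{equation}
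The average $A_\lambda:\zeta\mapsto\varepsilon\int_0^{1/\varepsilon}e^{-it\lambda}U_2^t\zeta\,dt$ multiplies each eigenvector of $\Dirac_2$ with eigenvalue $\mu\neq\lambda$ by a scalar of modulus
\begin{equation}\label{average-eq}
\left|\varepsilon\int_0^{1/\varepsilon}e^{it(\mu-\lambda)}\,dt\right|\leq\frac{2\varepsilon}{|\mu-\lambda|}.
\end{equation}
Thus $\norm{A_\lambda}\leq2\varepsilon/d$. Since $\eta$ and $\Pi_2\omega$ have norm at most $1$, averaging \eqref{scalar-eq} over $t$ yields
\begin{equation*}
(1+|\lambda|)^{-2}\leq2\varepsilon+\left|\inner{\eta}{A_\lambda\Pi_2\omega}\right|\leq2\varepsilon+\frac{2\varepsilon}{d}\leq\frac{4\varepsilon}{\min\{1,d\}}.\qedhere
\end{equation*}
\end{proof}

Using this estimate once in each direction gives the main theorem of \cite{L22}.

\begin{theorem}[{\cite[Theorem 5.2]{L22}}]\label{spectrum-thm}
Let $\triple{n}$, for $n\in\N\cup\{\infty\}$, be metric spectral triples. If
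\begin{equation*}
\Lambda_n\coloneqq\Lspec(\triple{n},\triple{\infty})\xrightarrow{n\to\infty}0,
\end{equation*}
then
\begin{equation*}
\spectrum{\Dirac_\infty}=\Bigl\{\lambda\in\R:\lambda=\lim_{n\to\infty}\lambda_n\text{ for some }(\lambda_n)_{n\in\N}\in\prod_{n\in\N}\spectrum{\Dirac_n}\Bigr\}.
\end{equation*}
\end{theorem}

\begin{proof}
If $\lambda\in\spectrum{\Dirac_\infty}$, let $\lambda_n$ be a point of $\spectrum{\Dirac_n}$ nearest to $\lambda$. By Theorem (\ref{estimate-thm}), $\min\{1,|\lambda-\lambda_n|\}\leq4(1+|\lambda|)^2\Lambda_n$, so $\lambda_n\to\lambda$.

Conversely, if $\lambda_n\in\spectrum{\Dirac_n}$ and $\lambda_n\to\lambda\in\R$, then the same theorem gives
\begin{equation*}
\min\{1,\dist(\lambda_n,\spectrum{\Dirac_\infty})\}\leq4(1+|\lambda_n|)^2\Lambda_n\xrightarrow{n\to\infty}0.
\end{equation*}
Hence $\lambda$ belongs to the closed set $\spectrum{\Dirac_\infty}$.
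\end{proof}

One-dimensional triples already show that Theorem (\ref{estimate-thm}) is optimal up to the factor $4$.

\begin{example}
Let $\lambda\geq0$ and $\mu\geq\lambda+1$, and put $\kappa\coloneqq(1+\lambda)^{-2}$. We build a tunnel between the metric spectral triples $(\C,\C,\lambda)$ and $(\C,\C,\mu)$. Take $(\D,\Lip_\D)=(\C,0)$ and $\mathscr{J}=\E=\C^2$, let $\pi_j$ be the identity, let $\Pi_j$ and $\theta_j$ be the $j$-th coordinate map, and set
\begin{equation*}
\TDN(z,w)\coloneqq\max\{(1+\lambda)|z|,(1+\mu)|w|\},\qquad\Lip_\E(x,y)\coloneqq|x-y|/\kappa.
\end{equation*}
Each coordinate of $\inner{\omega}{\omega'}$ has modulus at most $\kappa\,\TDN(\omega)\TDN(\omega')$. This gives the inequality required of $\Lip_\E$, since $H\geq2$; the other axioms are immediate. The extent is $\kappa$. For $\varsigma_1=\varsigma_2=\mathrm{id}$, the choice $\eta=0$ shows that the reach is at most $\kappa$. So every $\varepsilon>\kappa$ is admissible.

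For this pair, the left side of the inequality in Theorem (\ref{estimate-thm}) is therefore $1$, and the right side is at most $4$. As $\mu$ can be arbitrarily large, the minimum with $1$ cannot be omitted either.
\end{example}

\section{Convergence of the Multiplicities}

Applied to several eigenvectors at once, the same average counts eigenvalues. As in \cite[Lemma 5.5]{L22} and \cite{L26}, linear independence is detected by a nearly diagonal matrix. Ours is not a Gram matrix, and we can estimate it without the extent or the Leibniz inequalities.

\begin{notation}
We write $N_j[a,b]$ for the number of eigenvalues of $\Dirac_j$ in $[a,b]$, counted with multiplicity.
\end{notation}

\begin{lemma}\label{count-lemma}
Let $[a,b]\subseteq[-R,R]$ and $\delta\in(0,1]$, and let $m\geq0$ be an integer. If two metric spectral triples satisfy $N_1[a,b]\geq m$ and
\begin{equation*}
4m(1+R)^2\,\Lspec(\triple{1},\triple{2})<\delta,
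\end{equation*}
then $N_2[a-\delta,b+\delta]\geq m$.
\end{lemma}

\begin{proof}
Suppose that $m\geq1$, and put $c\coloneqq(1+R)^{-1}$. The distance between the triples is less than $1/4$, so we can assume Hypothesis (\ref{hyp}) with $4m\varepsilon<\delta c^2$.

Choose orthogonal eigenvectors $\xi_1,\ldots,\xi_m$ of $\Dirac_1$, of norm $c$, with eigenvalues $\lambda_1,\ldots,\lambda_m\in[a,b]$. They lie in $\Ball_1$. For each $p$, Lemma (\ref{tunnel-lemma}) gives $\eta_p\in\Ball_2$ matching $\xi_p$ as in \eqref{match-eq}, and $\omega_p\in\Ball$ with $\Pi_1\omega_p=\xi_p$. Averaging as in the proof of Theorem (\ref{estimate-thm}), with the same operators $A_\lambda$, we obtain
\begin{equation*}
\left|\inner{\xi_p}{\xi_q}-\inner{\eta_p}{A_{\lambda_p}\Pi_2\omega_q}\right|\leq2\varepsilon\qquad(1\leq p,q\leq m).
\end{equation*}

Let $Q$ be the spectral projection of $\Dirac_2$ for $[a-\delta,b+\delta]$. By \eqref{average-eq}, we have $\norm{A_{\lambda_p}(1-Q)}\leq2\varepsilon/\delta$. So the matrix $M$ with entries
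\begin{equation*}
M_{pq}\coloneqq\inner{\eta_p}{A_{\lambda_p}Q\Pi_2\omega_q}
\end{equation*}
differs from $c^2I$ by at most $4\varepsilon/\delta$ in each entry. Hence $\norm{M-c^2I}\leq4m\varepsilon/\delta<c^2$, and $M$ is invertible. A linear relation among the vectors $Q\Pi_2\omega_q$ would give one among the columns of $M$, so $Q$ has rank at least $m$.
\end{proof}

We thus recover the eigenvalue count of \cite[Theorem 2.2]{L26}, with an explicit threshold. Applied to a small interval around one eigenvalue, it contains \cite[Theorems 5.7 and 5.9]{L22}.

\begin{theorem}
In the setting of Theorem (\ref{spectrum-thm}), if $a<b$ are real numbers outside $\spectrum{\Dirac_\infty}$, then $N_n[a,b]=N_\infty[a,b]$ for all large $n$.
\end{theorem}

\begin{proof}
Let $r\coloneqq N_\infty[a,b]$ and $R\coloneqq\max\{|a|,|b|\}$. Choose $\delta\in(0,1]$ smaller than both $(b-a)/2$ and the distance from $\{a,b\}$ to $\spectrum{\Dirac_\infty}$. Then
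\begin{equation*}
N_\infty[a+\delta,b-\delta]=N_\infty[a-\delta,b+\delta]=r.
\end{equation*}
Suppose that $4(r+1)(1+R)^2\Lambda_n<\delta$. Lemma (\ref{count-lemma}), applied to $\Dirac_\infty$ on $[a+\delta,b-\delta]$, gives $N_n[a,b]\geq r$. If we had $N_n[a,b]\geq r+1$, then the same lemma, applied to $\Dirac_n$ on $[a,b]$, would give $N_\infty[a-\delta,b+\delta]\geq r+1$, which is false.
\end{proof}

\section{Convergence of the Functional Calculus}

We have not needed the convergence of the functional calculus, but it has its own interest, and it also follows quickly from Lemma (\ref{tunnel-lemma}).

\begin{definition}[{\cite[Section 2]{L22}}]
Let $\triple{1}$ and $\triple{2}$ be metric spectral triples, and let $T_j$ be a bounded operator on $\Hilbert_j$. The \emph{separation} of $T_1$ and $T_2$ along a tunnel $\tau$ is
\begin{equation*}
\mathsf{sep}(T_1,T_2\,|\,\tau)\coloneqq\max_{\{j,k\}=\{1,2\}}\ \sup_{\xi\in\Ball_j}\ \inf_{\eta\in\Ball_k}\ \sup_{\omega\in\Ball}
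\left|\inner{\xi}{T_j\Pi_j\omega}-\inner{\eta}{T_k\Pi_k\omega}\right|.
\end{equation*}
Their \emph{operational propinquity} $\Lop(T_1,T_2)$ is the infimum, over all tunnels $\tau$, of $\max\{\chi(\tau),\mathsf{sep}(T_1,T_2\,|\,\tau)\}$.
\end{definition}

The proof below borrows the time shift of \cite[Theorem 3.7]{L22}, and the use of trigonometric polynomials from \cite[Proposition 4.4]{L22}, where they serve for almost periodic functions. They suffice for every bounded continuous function, because the graph norm absorbs an error which grows like $1+|x|$.

\begin{theorem}[{\cite[Theorem 4.9]{L22}}]
In the setting of Theorem (\ref{spectrum-thm}), if $f:\R\to\C$ is bounded and continuous, then $\lim_{n\to\infty}\Lop(f(\Dirac_n),f(\Dirac_\infty))=0$.
\end{theorem}

\begin{proof}
Let $\delta>0$, and choose $R>0$ with $2\norm{f}_\infty\leq\delta R$. Let $g$ be a continuous periodic function which agrees with $f$ on $[-R,R]$ and satisfies $\norm{g}_\infty\leq\norm{f}_\infty$. By the Weierstrass theorem, $g$ is uniformly within $\delta$ of a function $P(x)=\sum_{s\in S}c_se^{isx}$, where $S$ is a finite subset of some interval $[-r,r]$. Then $|f(x)-P(x)|\leq\delta(1+|x|)$ on $\R$. Therefore, for every metric spectral triple $\triple{j}$,
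\begin{equation}\label{weight-eq}
\norm{(f-P)(\Dirac_j)\zeta}\leq\delta\norm{(1+|\Dirac_j|)\zeta}\leq\delta\qquad(\zeta\in\Ball_j).
\end{equation}

Now assume Hypothesis (\ref{hyp}) with $2r\varepsilon\leq1$, and let $\xi\in\Ball_1$. Each $U_j^r$ maps $\Ball_j$ onto itself. We can thus apply Lemma (\ref{tunnel-lemma}) to $U_1^r\xi$, and write the resulting vector as $U_2^r\eta$ with $\eta\in\Ball_2$. At time $t=r+s$, Inequality \eqref{match-eq} reads
\begin{equation*}
\left|\inner{\xi}{U_1^s\Pi_1\omega}-\inner{\eta}{U_2^s\Pi_2\omega}\right|\leq2\varepsilon\qquad(\omega\in\Ball,\ s\in S).
\end{equation*}
We sum over $S$ with the coefficients $c_s$, use \eqref{weight-eq} for both triples, and repeat with the two triples exchanged. This gives
\begin{equation*}
\mathsf{sep}(f(\Dirac_1),f(\Dirac_2)\,|\,\tau)\leq2\delta+2\varepsilon\sum_{s\in S}|c_s|,
\end{equation*}
while $\chi(\tau)<\varepsilon$.

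Since $\Lambda_n\to0$, for large $n$ there are numbers $\varepsilon_n\to0$ admissible for $\triple{n}$ and $\triple{\infty}$. As $P$ depends only on $f$ and $\delta$, we conclude that $\limsup_{n}\Lop(f(\Dirac_n),f(\Dirac_\infty))\leq2\delta$ for every $\delta>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Connes89}
A.~Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem{Connes}
A.~Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{FL24}
C.~Farsi and F.~Latr\'emoli\`ere, \emph{Collapse in noncommutative geometry and spectral continuity}, arXiv:2404.00240.

\bibitem{FL25}
C.~Farsi and F.~Latr\'emoli\`ere, \emph{Continuity for the spectral propinquity of the Dirac operators associated with an analytic path of Riemannian metrics}, arXiv:2504.11715.

\bibitem{FLP}
C.~Farsi, F.~Latr\'emoli\`ere and J.~Packer, \emph{Convergence of inductive sequences of spectral triples for the spectral propinquity}, arXiv:2301.00274.

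\bibitem{LLL}
T.-M.~Landry, M.~L.~Lapidus and F.~Latr\'emoli\`ere, \emph{Metric approximations of spectral triples on the Sierpi\'nski gasket and other fractal curves}, arXiv:2010.06921.

\bibitem{L21}
F.~Latr\'emoli\`ere, \emph{Convergence of spectral triples on fuzzy tori to spectral triples on quantum tori}, Comm. Math. Phys. \textbf{388} (2021), 1049--1128.

\bibitem{L18}
F.~Latr\'emoli\`ere, \emph{The Gromov-Hausdorff propinquity for metric spectral triples}, Adv. Math. \textbf{404} (2022), arXiv:1811.10843.

\bibitem{L22}
F.~Latr\'emoli\`ere, \emph{Continuity of the spectrum of Dirac operators of spectral triples for the spectral propinquity}, Math. Ann. \textbf{389} (2024), arXiv:2112.11000. Statement numbers refer to the arXiv version.

\bibitem{L26}
F.~Latr\'emoli\`ere, \emph{Continuity of almost commutative manifolds for the spectral propinquity}, arXiv:2603.19128.

\bibitem{vN}
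J.~von Neumann, \emph{Proof of the quasi-ergodic hypothesis}, Proc. Natl. Acad. Sci. USA \textbf{18} (1932), 70--82.

\bibitem{Post}
O.~Post, \emph{Spectral convergence of non-compact quasi-one-dimensional spaces}, arXiv:math-ph/0512081.

\bibitem{PZ}
O.~Post and S.~Zimmer, \emph{Distances between operators acting on different Hilbert spaces}, arXiv:2412.13165.

\bibitem{Rieffel99}
M.~A.~Rieffel, \emph{Metrics on state spaces}, Doc. Math. \textbf{4} (1999), 559--600.

\end{thebibliography}

\end{document}
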